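# A short proof of well-posedness for the stochastic $p$-Laplace equation with $L^1$ data and multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sapountzoglou and Zimmermann proved existence, uniqueness and $L^1$-contraction of renormalized solutions of $du-\Delta_pu\,dt=\Phi(u)\,d\beta$, for integrable initial data and bounded Lipschitz $\Phi$. We give a short proof that starts from the classical $L^2$ existence theorem. Uniqueness follows from two pointwise inequalities. Existence follows from Mazur's lemma, without strong convergence of the truncated gradients. The proof also covers unbounded Lipschitz $\Phi$, with the energy condition taken in averaged form for existence.

## 1. The theorem

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain, $T>0$ and $1<p<\infty$. Let $\beta$ be a real Brownian motion on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. Put $A(\xi)=|\xi|^{p-2}\xi$. We study
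$$
du=\operatorname{div}A(\nabla u)\,dt+\Phi(u)\,d\beta,\qquad u|_{\partial D}=0,\qquad u(0)=u_0. \tag{1}
$$
The coefficient $\Phi(r)=\Phi(\omega,t,r)$ is progressively measurable for each $r$, and for a.e. $(\omega,t)$ it satisfies
$$
\Phi(0)=0,\qquad |\Phi(r)-\Phi(s)|\le L|r-s|\quad(r,s\in\mathbb R). \tag{2}
$$

**Notation.** Let $Q_t=\Omega\times(0,t)\times D$ and $Q=Q_T$. Integrals over subsets of $Q$ are taken with respect to $\mu=P\otimes dt\otimes dx$, so they include the expectation. Functions on $Q$ are always progressively measurable, and initial data are always $\mathcal F_0$-measurable. We write $\|\cdot\|_1$ for the norm of $L^1(\Omega\times D)$, and set
$$
\mathcal V=L^p(\Omega\times(0,T);W^{1,p}_0(D)),\qquad T_k(r)=\max(-k,\min(r,k)).
$$
If $T_k(u)\in\mathcal V$ for all $k$, then $\nabla u$ means $\nabla T_k(u)$ on $\{|u|<k\}$. It vanishes a.e. on each level set of $u$.

**Definition** ([13, §5]). A function $u\in L^1(Q)$ is a *renormalized solution* with datum $u_0\in L^1(\Omega\times D)$ if the following three conditions hold.

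**(i)** $\operatorname{ess\,sup}_t\|u(t)\|_1<\infty$, and $T_k(u)\in\mathcal V$ for all $k>0$.

**(ii)** Let $\psi\in C^\infty([0,T]\times\overline D)$, and let $S\in C^2(\mathbb R)$ have compactly supported derivative. Suppose that $S'(0)=0$ or that $\psi=0$ on $[0,T]\times\partial D$. Then for a.e. $(\omega,t)$,
$$
\begin{aligned}
&\int_D\big[S(u(t))\psi(t)-S(u_0)\psi(0)\big]dx+\int_0^t\!\!\int_D\big[S''(u)|\nabla u|^p\psi+S'(u)A(\nabla u)\cdot\nabla\psi\big]dx\,ds\\
&\quad=\int_0^t\!\!\int_D\big[S(u)\psi_t+\tfrac12S''(u)\Phi(u)^2\psi\big]dx\,ds+\int_0^t\!\!\int_DS'(u)\Phi(u)\psi\,dx\,d\beta .
\end{aligned}\tag{3}
$$

**(iii)** $\displaystyle\int_{\{k<|u|<k+1\}}|\nabla u|^p\to0$ as $k\to\infty$.

Given (i), condition (iii) implies its averaged form:

**(iii′)** $\displaystyle\frac1N\int_{\{|u|<N\}}|\nabla u|^p\to0$ as $N\to\infty$.

**Theorem.** *Assume (2).*

*(a) For every $u_0\in L^1(\Omega\times D)$ there is exactly one $u\in L^1(Q)$ satisfying (i), (ii) and (iii′). It has a progressively measurable representative in $C([0,T];L^1(\Omega\times D))$.*

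*(b) If $u,v$ are these representatives for data $u_0,v_0$, then*
$$\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1\qquad\text{for all }t\in[0,T].$$

*(c) If $\Phi$ is bounded, or more generally if $\Phi(r)^2\le C(1+|r|)$, then $u$ satisfies (iii).*

Thus renormalized solutions exist when $\Phi$ is bounded, and they are unique and $L^1$-contractive for every $\Phi$ satisfying (2). These are the main theorems of [13, §§6–7]. The definition determines $u(t)$ only for a.e. $t$, which is why (b) specifies the representative.

### Previous work

The deterministic theory is due to Blanchard [2], Blanchard and Murat [3], and Blanchard, Murat and Redwane [4]. Sapountzoglou and Zimmermann treated additive noise in [12] and equation (1) in [13]. I know of no other proof for (1).

Their existence proof establishes strong convergence of $\nabla T_k(u_n)$ in $L^p$ for approximate solutions $u_n$. It uses an Itô product rule for $H(u_n)Z(u_n-u_m)$, Blanchard's decomposition according to the sizes of $u_n$, $u_m$ and $u_n-u_m$, and Minty's argument. Their uniqueness proof takes three nested limits in a six-term identity. It uses a level-selection lemma from [4] and the boundedness of $\Phi$. Both proofs import several steps from [12].

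### What is new

The proof below uses none of those ingredients.

* **Existence.** A truncation of $u_n$, together with its flux and noise coefficient, satisfies a *linear* equation with a source that is small in $L^1$. Convex combinations preserve this property. Mazur's lemma therefore lets us pass to the limit in (3) using only weak convergence.
* **Uniqueness.** The pointwise inequalities (12) and (13) bound every truncation error by the energy in one layer $\{l-1<|u|<l+1\}$. This energy tends to zero on average in $l$.
* **Unbounded noise.** Parts (a) and (b) need no bound on $\Phi$, so they include $\Phi(r)=Lr$. For such $\Phi$ the solution is shown to satisfy (iii′); condition (iii) is not claimed.

Several ideas are borrowed. Removing the truncation while the convex test function stays fixed is standard in deterministic uniqueness proofs; see [3, 5]. The argument for convergence of gradients in measure follows [1]. Petitta, Ponce and Porretta [9] and Petitta and Porretta [10] avoid strong convergence in the deterministic case by writing equations for truncations. Their remainders are measures, which they handle with parabolic capacity. Pierre and Vovelle [11] give a kinetic approach. Here Mazur's lemma keeps the remainders in $L^1$, so neither measures nor capacity appear. Lemma 1(b) is a version of the Itô formula in [12, §4], and we prove it in full.

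### Results used without proof

Besides scalar stochastic calculus and the Sobolev chain rule, we use four classical facts.

1. **The $L^2$ theory** ([7]; [8, Theorem 4.2.4], with $V=W_0^{1,p}(D)\cap L^2(D)$ and $H=L^2(D)$). If $u_0\in L^2(\Omega\times D)$, there is an adapted $u\in\mathcal V\cap L^2(\Omega;C([0,T];L^2(D)))$ satisfying the time-integrated form of (1) in $V^*$.
2. **Hardy's inequality** [6, §1.4.4]. For $z\in W^{1,p}_0(D)$, we have $\|z/\operatorname{dist}(\cdot,\partial D)\|_{L^p}\le C\|\nabla z\|_{L^p}$.
3. **Mazur's lemma.** If $x_n\rightharpoonup x$ in a Banach space, there are $y_j\in\operatorname{conv}\{x_n:n\ge j\}$ with $y_j\to x$ in norm.
4. A sequence that is bounded in $L^q(Q)$, $1<q<\infty$, and converges a.e., converges weakly to the same limit.

## 2. Itô's formula and weak limits

Let $X$ be the Banach space of quadruples
$$
W=(w_0,w,G,g)\in L^1(\Omega\times D)\times L^p(\Omega\times(0,T);W^{1,p}(D))\times L^{p'}(Q)^d\times L^2(Q).
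$$
We say that $W$ *has source* $f\in L^1(Q)$ if $w\in\mathcal V$ and
$$
w(t)=w_0+\int_0^t(\operatorname{div}G+f)\,ds+\int_0^tg\,d\beta . \tag{4}
$$
This means that (4), tested against any fixed $\varphi\in C_c^\infty(D)$, holds for a.e. $(\omega,t)$. The condition is linear in $(W,f)$.

Call a pair $(S,\psi)$ *admissible* if it is as in (ii), except that $S'$ and $S''$ need only be bounded. For such a pair, define the residual
$$
\begin{aligned}
\mathcal R(W)(t)={}&\int_D\big[S(w(t))\psi(t)-S(w_0)\psi(0)\big]dx-\int_0^t\!\!\int_DS'(w)g\psi\,dx\,d\beta\\
&+\int_0^t\!\!\int_D\big[G\cdot\nabla(S'(w)\psi)-S(w)\psi_t-\tfrac12S''(w)g^2\psi\big]dx\,ds .
\end{aligned}
$$

**Lemma 1.** *Let $(S,\psi)$ be admissible.*

*(a) The map $\mathcal R:X\to L^1(\Omega\times(0,T))$ is norm continuous.*

*(b) If $W$ has source $f$, then $\mathcal R(W)(t)=\int_0^t\int_DfS'(w)\psi\,dx\,ds$ for a.e. $(\omega,t)$.*

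*(c) If $W_n\rightharpoonup W$ weakly in $X$ and $W_n$ has source $f_n$, then*
$$
\|\mathcal R(W)\|_{L^1(\Omega\times(0,T))}\le T\|S'\|_\infty\|\psi\|_\infty\limsup_n\|f_n\|_{L^1(Q)} .
$$

*Proof.* (a) Every norm convergent sequence has a subsequence along which $w_0,w,\nabla w,G,g$ converge a.e. and are dominated in their respective Lebesgue spaces. The function $S$ is Lipschitz, and $S',S''$ are bounded and continuous. By dominated convergence, the integrands of the Lebesgue integrals converge in $L^1$, and $S'(w)g\psi$ converges in $L^2(Q)$. The Itô isometry handles the stochastic integral.

(b) Suppose first that $\psi$ vanishes for $x$ outside a compact set $K\subset D$. Extend $W$ and $f$ by zero outside $D$ and mollify in $x$, obtaining $W^\varepsilon$ and $f^\varepsilon$. Then $f^\varepsilon\to f$ in $L^1(Q)$ and, since $w\in\mathcal V$, also $W^\varepsilon\to W$ in $X$.

For $x\in K$ and small $\varepsilon$, test (4) with the mollifier centred at $x$. This shows that $w^\varepsilon(\cdot,x)$ agrees, for a.e. $(\omega,t)$, with the real Itô process
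$$
w_0^\varepsilon(x)+\int_0^t(\operatorname{div}G^\varepsilon+f^\varepsilon)(s,x)\,ds+\int_0^tg^\varepsilon(s,x)\,d\beta .
$$
Apply the scalar Itô formula to $S(w^\varepsilon)\psi$, integrate in $x$ using the stochastic Fubini theorem, and integrate by parts. This gives (b) for $(W^\varepsilon,f^\varepsilon)$. Let $\varepsilon\to0$, using (a) on the left and dominated convergence on the right.

For general $\psi$, write $d(x)=\operatorname{dist}(x,\partial D)$. Choose $\chi_\varepsilon\in C_c^\infty(D)$ with $0\le\chi_\varepsilon\le1$, $\chi_\varepsilon=1$ on $\{d(x)>\varepsilon\}$, and $|\nabla\chi_\varepsilon|\le C/\varepsilon$. Apply the first case to $\chi_\varepsilon\psi$. The terms not containing $\nabla\chi_\varepsilon$ converge to the corresponding terms for $\psi$, by dominated convergence and the Itô isometry. To treat the remaining term, note that admissibility gives
$$z:=S'(w)\psi=(S'(w)-S'(0))\psi+S'(0)\psi\in\mathcal V.$$
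By Hardy's inequality $|G||z|/d(x)\in L^1(Q)$, and hence
$$
\int_Q|z\,G\cdot\nabla\chi_\varepsilon|\le C\int_{Q\cap\{d(x)\le\varepsilon\}}\frac{|G||z|}{d(x)}\longrightarrow0 .
$$

(c) By Mazur's lemma, there are $\widetilde W_j\in\operatorname{conv}\{W_n:n\ge j\}$ converging to $W$ in norm. By linearity, $\widetilde W_j$ has a source whose $L^1$ norm is at most $\sup_{n\ge j}\|f_n\|_{L^1(Q)}$. Bound $\mathcal R(\widetilde W_j)$ using (b), and let $j\to\infty$ using (a). ∎

## 3. Truncations and layer energies

For each integer $l\ge1$, fix an odd function $S_l\in C^2(\mathbb R)$ with
$$
S_l(r)=r\ \text{ for }|r|\le l,\qquad S_l'(r)=0\ \text{ for }|r|\ge l+1,\qquad 0\le S_l'\le1,\qquad |S_l''|\le2 .
$$
For $u$ satisfying (i), with datum $u_0$, put
$$
W_l(u)=\big(S_l(u_0),\ S_l(u),\ S_l'(u)A(\nabla u),\ S_l'(u)\Phi(u)\big)\in X,
$$
$$
h_l(u)=\mathbf 1_{\{l-1<|u|<l+1\}}\big(|\nabla u|^p+\Phi(u)^2\big),\qquad e_l(u)=\int_Qh_l(u).
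$$
If $u$ also satisfies (ii), then (3) with $S=S_l$ and $\psi\in C_c^\infty(D)$ says that
$$
W_l(u)\text{ has source }f_l(u):=S_l''(u)\big(\tfrac12\Phi(u)^2-|\nabla u|^p\big),\qquad |f_l(u)|\le2h_l(u). \tag{5}
$$

For every $u\in L^1(Q)$, dominated convergence gives
$$
\frac1N\int_{\{|u|<N\}}\Phi(u)^2\le L^2\int_Q|u|\min\Big(1,\frac{|u|}N\Big)\longrightarrow0\qquad(N\to\infty). \tag{6}
$$
The first $N$ layers cover $\{0<|u|<N+1\}$, and each point lies in at most two of them. Therefore, for $u$ satisfying (i),
$$
\text{(iii′)}\iff\frac1N\sum_{l=1}^Ne_l(u)\to0 . \tag{7}
$$

## 4. Contraction and uniqueness

Put $M(\xi,\zeta)=(A(\xi)-A(\zeta))\cdot(\xi-\zeta)$. This function is continuous and nonnegative, and it is positive when $\xi\ne\zeta$.

**Lemma 2.** *Let $u,v$ satisfy (i), (ii) and (iii′) with data $u_0,v_0$, and let $C_0=(1+L^2T)|D|$. Then*
$$
\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1\qquad\text{for a.e. }t, \tag{8}
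$$
$$
\int_{\{|u-v|<\delta/2\}}M(\nabla u,\nabla v)\le\delta\|u_0-v_0\|_1+C_0\delta^2\qquad\text{for }0<\delta\le1. \tag{9}
$$

*Proof.* Fix $\delta\in(0,1]$. Define $\eta\in C^2(\mathbb R)$ by $\eta(0)=\eta'(0)=0$ and $\eta''(r)=\frac2\delta(1-|r|/\delta)^+$. Then
$$
|r|-\delta\le\eta(r)\le|r|,\qquad|\eta'|\le1,\qquad\tfrac1\delta\mathbf 1_{\{|r|<\delta/2\}}\le\eta''(r)\le\tfrac2\delta\mathbf 1_{\{|r|<\delta\}}. \tag{10}
$$
Fix $l$, and write
$$(w_0,w,G,g)=W_l(u)-W_l(v),\qquad a=S_l'(u),\qquad b=S_l'(v),\qquad h=h_l(u)+h_l(v).$$
Apply Lemma 1(b) with $(S,\psi)=(\eta,1)$ and take expectations. The stochastic integral has mean zero, $|w_0|\le|u_0-v_0|$, and by (5) the source is bounded by $2h$. So for a.e. $t$,
$$
\|\eta(w(t))\|_1+\int_{Q_t}\eta''(w)\,G\cdot\nabla w\le\|u_0-v_0\|_1+2\int_Qh+\frac12\int_Q\eta''(w)g^2 . \tag{11}
$$

*The flux term.* Expanding the product gives
$$
\begin{aligned}
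G\cdot\nabla w&=\big(aA(\nabla u)-bA(\nabla v)\big)\cdot(a\nabla u-b\nabla v)\\
&=ab\,M(\nabla u,\nabla v)+a(a-b)|\nabla u|^p+b(b-a)|\nabla v|^p .
\end{aligned}
$$
We have $a(a-b)\ge-a(1-a)\ge-\mathbf 1_{\{l<|u|<l+1\}}$, and similarly for $b(b-a)$. Hence
$$
G\cdot\nabla w\ge ab\,M(\nabla u,\nabla v)-h. \tag{12}
$$

*The noise term.* We claim that $g=a\Phi(u)-b\Phi(v)$ satisfies
$$
g^2\le L^2w^2+2h\qquad\text{on }\{|w|<1\}. \tag{13}
$$
If $|u|,|v|\le l$, then $a=b=1$ and $w=u-v$, so (13) follows from (2). Otherwise, say $|u|>l$. Then
$$|v|\ge|S_l(v)|>|S_l(u)|-1\ge l-1.$$
Since $S_l'$ vanishes outside $(-l-1,l+1)$, it follows that $a^2\Phi(u)^2\le h_l(u)$ and $b^2\Phi(v)^2\le h_l(v)$. Thus $g^2\le2h$, which proves (13).

Inserting (12) and (13) into (11), and using (10), we obtain
$$
\|\eta(w(t))\|_1+\int_{Q_t}\eta''(w)\,ab\,M(\nabla u,\nabla v)\le\|u_0-v_0\|_1+L^2T|D|\delta+\Big(2+\frac4\delta\Big)\big(e_l(u)+e_l(v)\big).
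$$
By (7), the averages of $e_l(u)+e_l(v)$ tend to zero. So this sum tends to zero along some sequence $l\to\infty$. At almost every point, $a=b=1$ and $w=u-v$ for all large $l$. Fatou's lemma and (10) now give, for a.e. $t$,
$$
\|u(t)-v(t)\|_1+\frac1\delta\int_{Q_t\cap\{|u-v|<\delta/2\}}M(\nabla u,\nabla v)\le\|u_0-v_0\|_1+C_0\delta .
$$
Letting $\delta\to0$ along a sequence gives (8). Letting $t\uparrow T$ gives (9). ∎

## 5. Existence, and proof of the theorem

**Step 1: approximation.** Let $u_n$ be the solution with datum $T_n(u_0)$ given by the $L^2$ theory. The quadruple $(T_n(u_0),u_n,A(\nabla u_n),\Phi(u_n))$ has source $0$. By Lemma 1(b), $u_n$ satisfies (3) for every admissible pair. It clearly satisfies (i) and (iii′), and it belongs to $C([0,T];L^1(\Omega\times D))$. By (8) and continuity in $t$,
$$
\sup_{t\in[0,T]}\|u_n(t)-u_m(t)\|_1\le\|T_n(u_0)-T_m(u_0)\|_1\longrightarrow0 .
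$$
Hence $u_n$ converges to some $u$ in $C([0,T];L^1(\Omega\times D))$.

Pass to a subsequence whose increments are summable in this norm. Then $u_n\to u$ a.e. in $Q$, and for each $t$ we have $u_n(t)\to u(t)$ a.e. in $\Omega\times D$. The pointwise limit, set to $0$ where it does not exist, is a progressively measurable representative of $u$.

**Step 2: the layer estimate.** Fix $l\ge1$, and choose a continuous function $\rho$ with
$$\mathbf 1_{\{l-1<|r|<l+1\}}\le\rho(r)\le\mathbf 1_{\{l-2<|r|<l+2\}}.$$
Define $\Theta$ by $\Theta''=\rho$ and $\Theta(0)=\Theta'(0)=0$. Then $0\le\Theta(r)\le4|r|\mathbf 1_{\{|r|>l-2\}}$. Use (3) for $u_n$ with the pair $(\Theta,1)$, take expectations, discard the term $\Theta(u_n(t))\ge0$, and let $t\uparrow T$. This gives
$$
\int_Q\rho(u_n)|\nabla u_n|^p\le4\big\|u_0\mathbf 1_{\{|u_0|>l-2\}}\big\|_1+\frac12\int_Q\rho(u_n)\Phi(u_n)^2 .
$$
The last integrand is bounded by $L^2(l+2)^2$ and converges a.e. Therefore
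$$
\limsup_ne_l(u_n)\le\gamma_l:=4\big\|u_0\mathbf 1_{\{|u_0|>l-2\}}\big\|_1+2\int_{\{l-2<|u|<l+2\}}\Phi(u)^2 . \tag{14}
$$
Summing over finitely many layers shows that, for every $k$,
$$
B_k:=\sup_n\int_{\{|u_n|<k\}}|\nabla u_n|^p<\infty. \tag{15}
$$
The first term of $\gamma_l$ tends to zero. Each point lies in at most four of the sets $\{l-2<|u|<l+2\}$. So (6) and $u\in L^1(Q)$ give
$$
\frac1N\sum_{l=1}^N\gamma_l\to0\quad\text{always},\qquad\qquad\gamma_l\to0\quad\text{if }\Phi(r)^2\le C(1+|r|). \tag{16}
$$

**Step 3: the gradients converge in measure.** By (15) and Chebyshev's inequality,
$$
\tau(\lambda):=\sup_n\mu\{|\nabla u_n|>\lambda\}\le k^{-1}\sup_n\|u_n\|_{L^1(Q)}+B_k\lambda^{-p}
$$
for every $k$. Thus $\tau(\lambda)\to0$ as $\lambda\to\infty$.

Given $\theta,\lambda>0$, there is $c>0$ such that $M\ge c$ on the compact set $\{|\xi|,|\zeta|\le\lambda,\ |\xi-\zeta|\ge\theta\}$. By (9),
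$$
\mu\{|\nabla u_n-\nabla u_m|\ge\theta\}\le2\tau(\lambda)+\mu\{|u_n-u_m|\ge\delta/2\}+\frac{\delta\|T_n(u_0)-T_m(u_0)\|_1+C_0\delta^2}{c}.
$$
Let $n,m\to\infty$, then $\delta\to0$, then $\lambda\to\infty$. We find that $(\nabla u_n)$ is Cauchy in measure. Along a further subsequence, it converges a.e. to some $Z$.

**Step 4: conditions (i), (iii′) and (iii).** By (15), the functions $S_l(u_n)$ and their gradients are bounded in $L^p(Q)$. They converge a.e., hence weakly, to $S_l(u)$ and $S_l'(u)Z$. So $S_l(u_n)\rightharpoonup S_l(u)$ in $\mathcal V$, and $\nabla S_l(u)=S_l'(u)Z$. Since $T_k(u)=T_k(S_l(u))$ for $l\ge k$, condition (i) holds and $\nabla u=Z$.

The layers are defined by strict inequalities, so $h_l(u)\le\liminf_nh_l(u_n)$ a.e. Fatou's lemma and (14) give $e_l(u)\le\gamma_l$. By (7) and (16), $u$ satisfies (iii′).

If $\Phi(r)^2\le C(1+|r|)$, then $e_l(u)\to0$ by (16). This gives (iii), because $(k,k+1)\subset(l-1,l+1)$ for $l=\lfloor k\rfloor+1$.

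**Step 5: condition (ii).** For each $l$, we have $W_l(u_n)\rightharpoonup W_l(u)$ in $X$. Indeed, the first component converges in norm, and the second converges weakly by Step 4. The last two converge a.e. and are bounded in $L^{p'}(Q)^d$ and $L^2(Q)$, by (15) and (2).

Fix $(S,\psi)$ as in (ii). Lemma 1(c), together with (5) for $u_n$ and (14), gives
$$
\|\mathcal R(W_l(u))\|_{L^1(\Omega\times(0,T))}\le2T\|S'\|_\infty\|\psi\|_\infty\,\gamma_l . \tag{17}
$$
Now take any $l$ with $\operatorname{supp}S'\subset[-l,l]$. Each of $S,S',S''$ takes the same value at $S_l(r)$ as at $r$. Moreover, $S_l'=1$ on the supports of $S'$ and $S''$. Hence $\mathcal R(W_l(u))$ is exactly the left side of (3) minus the right side, and in particular it does not depend on $l$. Since $\liminf_l\gamma_l=0$ by (16), inequality (17) shows that it vanishes. This proves (ii).

**Conclusion.** Steps 1–5 produce a solution satisfying (i), (ii) and (iii′), with a representative in $C([0,T];L^1(\Omega\times D))$. It is unique by (8), which proves (a). Continuity extends (8) to every $t\in[0,T]$, which proves (b). Part (c) was proved in Step 4. ∎
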